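# Inserting k edges into a planar graph: a faster algorithm and the cost of cut vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chimani and Hliněný showed that $k$ edges can be inserted optimally into a planar graph in linear time for fixed $k$, provided the graph is biconnected or its cut vertices have bounded degree. We weaken this hypothesis: only the degrees of cut vertices inside 3-connected components matter. We also reduce the dependence on $k$ from $2^{\mathrm{poly}(k)}$ to $2^{O(k^2\log k)}$. We then settle the unrestricted connected case by showing that it is W[1]-hard, even with a single cut vertex. Under the Exponential Time Hypothesis (ETH), the exponent of the degree in our running time is optimal up to a constant factor.

## 1. Introduction

Let $G$ be a connected planar graph, and let $F$ be a set of $k\ge1$ new edges. Their ends are vertices of $G$, called *terminals*. The *multiple edge insertion* problem (MEI) asks for a drawing of $G+F$ with the fewest crossings, subject to $G$ being drawn without crossings. The embedding of $G$ may be chosen freely. Write $\mathrm{ins}(G,F)$ for the optimum and $n=|V(G)|+|E(G)|$.

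### Previous results

MEI is solvable in linear time for $k=1$ [9] and is NP-hard in general [14]. The best previous exact algorithm known to me is that of Chimani and Hliněný [3]. It is fixed-parameter tractable in $k$ if $G$ is biconnected or its cut vertices have bounded degree. The 2023 journal version retains these hypotheses.

The bounds in their arXiv version are $2^{\mathrm{poly}(k)}n$ for biconnected graphs and $2^{\mathrm{poly}(k)}\Delta^{O(k)}n$ for connected graphs, where $\Delta$ is the maximum degree of a cut vertex. The polynomial is unspecified. The enumeration in their fixed-embedding subroutine gives a bound of $2^{O(k^6)}$, and the general algorithm calls it with $\mathrm{poly}(k)$ edges in place of $k$.

Their work leaves unresolved whether MEI is fixed-parameter tractable on all connected planar graphs. Algorithms parameterized by the total number of crossings, such as [4], do not answer this, because the optimum is unbounded already for $k=1$.

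### New results

A *branch* at a vertex $c$ is a component of $G-c$, together with $c$ and the edges between them. It *hangs from* a block $B$ if $c\in V(B)$ and the branch does not contain $B$. We use two parameters.

* $p$ is the maximum, over blocks $B$, of the number of branches hanging from $B$ that contain a terminal outside $B$. These branches are disjoint outside $B$, so $p\le 2k$.
* $D$ is the largest degree that a cut vertex of $G$ has inside a 3-connected skeleton of the SPQR tree of a block (see Section 2). If no such skeleton contains a cut vertex, $D=1$.

**Theorem 1.** MEI can be solved on every connected planar graph in time
$$(2k)^{O(k^2)}\cdot D^{p}\cdot n .$$

Biconnected graphs have $p=0$, and all other graphs have $D\le\Delta$. So Theorem 1 contains the theorem of [3], with a better dependence on $k$. It also gives linear time for fixed $k$ on classes with cut vertices of unbounded degree. For example, $D=1$ for every connected $K_4$-minor-free graph.

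**Theorem 2.** MEI is W[1]-hard parameterized by $k$. This holds even if $G$ is simple and unweighted and consists of a biconnected graph with leaves attached at one vertex. Under ETH, there is no algorithm with running time $f(k)\,n^{o(p)}$ or $f(k)\,n^{o(k/\log k)}$, for any computable $f$.

Since $D\le n$, ETH therefore rules out replacing $D^p$ by $D^{o(p)}$ in Theorem 1, whatever the dependence on $k$.

### Sources of ideas

Enumerating homotopy classes relative to shortest arcs comes from [3, 6]. The ideas of bounding backward moves, untwisting spirals, and using dynamic programming over SPQR trees appear in [3]. Replacing a terminal-free subgraph by its minimum cut goes back to [9]. Our speed-up comes from encoding all curves jointly and from an $O(k^2)$ bound on the total interface in each step of the dynamic program. The lower bound builds on the known connection between Monge matrices and planar distances; see [1].

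## 2. Preliminaries

Graphs may have parallel edges but no loops, and $F$ may be a multiset. Edges of $G$ carry positive integer weights $w(e)$, and arithmetic takes unit time. Drawings are on the sphere and in general position. Crossing an edge $e$ of $G$ costs $w(e)$. A crossing among new edges, including a self-crossing, costs 1.

We use two standard algorithmic facts.

* Single-source shortest paths in a planar graph with nonnegative lengths can be computed in linear time [11].
* A biconnected graph with at least three edges has an *SPQR tree* of linear total size, computable in linear time [5, 8, 12]. Each node carries a *skeleton* with at least three edges: a cycle, a bond (parallel edges on two vertices), or a simple 3-connected graph. Skeleton edges are real or virtual. Each tree edge corresponds to two twin virtual edges. Gluing the skeletons along all twins, and deleting the twins, recovers the graph. The nodes containing a given vertex form a subtree. Every plane embedding arises by embedding the skeletons and gluing them.

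Let $M$ be a connected weighted *plane* graph. Let $R$ be a multiset of $r$ *demands*, each a pair of distinct vertices. A *solution* joins each pair by a curve that avoids vertices except at its ends.

The *length* of a curve is the total weight of its crossings with $M$. For a solution, $\ell$ denotes the total length and $\chi$ the number of crossings among the curves. Its cost is $\ell+\chi$. Let $L$ be the sum, over the demands, of the minimum length of a curve for that demand.

**Lemma 3.** Every optimal solution has simple curves and satisfies $(\ell-L)+\chi\le\binom r2$.

*Proof.* If a curve crosses itself, delete the loop. If two simple curves cross twice, exchange their subarcs between two crossings and smooth the corners. Both operations decrease $\chi$ without increasing $\ell$. In particular, optimal curves are simple. Applied exhaustively to shortest curves, the operations give a solution of cost at most $L+\binom r2$. ∎

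**Lemma 4.** Let $Q$ be a connected subgraph of $G$ with distinct vertices $x,y$ such that $Q+xy$ is planar. Suppose no other vertex of $Q$ is a terminal or is incident with an edge outside $Q$. Let $\lambda$ be the minimum weight of an $x$–$y$ cut in $Q$. Replacing $Q$ by one edge $xy$ of weight $\lambda$ preserves $\mathrm{ins}(G,F)$.

*Proof.* By max-flow min-cut, $Q$ contains $\lambda$ paths from $x$ to $y$ that use each edge $e$ at most $w(e)$ times. Given a drawing of $G+F$, draw the replacement edge along the least crossed of these paths. The cost does not increase.

Conversely, embed $Q+xy$. A minimum cut together with $xy$ forms a dual cycle. Hence $Q$ can be drawn in a thin neighbourhood of the replacement edge, with one side of the cut near $x$, the other near $y$, and only the cut edges running between them. This preserves the cost. ∎

## 3. Fixed embeddings

We will need to solve instances with $O(k^2)$ demands but only $O(k^2)$ mutual crossings. The next theorem is designed for this.

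**Theorem 5.** Given $M$, $R$ with $r\ge1$, and an integer $X\ge0$, an algorithm running in time $(2r)^{O(r+X)}|M|$ returns a solution or reports failure. If some optimal solution has $\chi\le X$, it returns an optimal solution.

Put $K=\binom r2$ and $\rho=r+3K$.

### 3.1 Cutting the sphere open

Remove a small open disc, called a *hole*, around each of the $h\le2r$ vertices occurring in demands. Call the resulting surface $\Sigma$. A curve for the demand $uv$ may now end anywhere on the boundary circles of $u$ and $v$. Since $M$ is connected, the components of $\Sigma\setminus M$ are simply connected. So a simple closed curve of length zero bounds a disc in $\Sigma$.

Compute a shortest-path tree in the dual of $M$, rooted at a face incident with one hole. Following this tree, draw $h-1$ disjoint arcs from that hole to the other holes, running in parallel along shared tree edges. Call these arcs *cuts*. Every subarc of a cut is a shortest curve between its ends.

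Cutting $\Sigma$ along the cuts gives a disc $\Pi$ with $4(h-1)$ *sides*. Each side is a copy of a cut or a segment of $\partial\Sigma$. The cuts divide the curves of a solution into *chords* of $\Pi$.

**Lemma 6.** Suppose some optimal solution has $\chi\le X$. Then there is such a solution in which no chord has both ends on the same side, and each cut is crossed at most $9\rho^2$ times.

*Proof.* Among the optimal solutions with $\chi\le X$, choose one with the fewest crossings with cuts.

*No returning chords.* Suppose a chord has both ends on one side. That side is a copy of a cut, because each demand has distinct ends. Choose the chord so that the interval $I$ between its ends is inclusion-minimal on that side. Every other chord with an end in $I$ then crosses it.

Replace the chord by an arc running along $I$ on the other side of the cut. This does not increase $\chi$, and it does not increase $\ell$ because cuts are shortest. It removes two crossings with the cut, a contradiction.

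Now fix a cut $\sigma$, and let $y_1,y_2,\dots$ be the crossings on it, in order. They divide the curves into *steps*, which have both ends on $\sigma$, and at most $2r$ other parts. The *interval* of a step is the subarc of $\sigma$ between its ends. We claim:

> $(*)$ No step bounds a disc in $\Sigma$ together with its interval.

Suppose one does. The rest of $\sigma$ reaches $\partial\Sigma$, so it lies outside that disc. The other cuts meet the disc in disjoint arcs with both ends on the step. An outermost such arc, or the interval itself if there is none, cuts off a returning chord. This proves $(*)$.

*Most steps move forward.* Let $\tau(y)$ be the length of $\sigma$ from its start to $y$. Orient each curve meeting $\sigma$ so that $\tau$ at its last crossing is at least $\tau$ at its first. The *slack* of a step from $y$ to $y'$ is its length minus $(\tau(y')-\tau(y))$. This is a nonnegative integer.

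The total slack of a curve is the length saved by following $\sigma$ from its first crossing to its last. By Lemma 3, all slacks sum to at most $K$.

Call a step *good* if it has slack zero and no curve crosses it. At most $K+2\chi\le3K$ steps are not good. A good step strictly increases $\tau$: otherwise both it and its interval have length zero, contradicting $(*)$.

Along the curves, the good steps form at most $r+3K=\rho$ maximal runs. Within a run, the intervals have disjoint interiors. Therefore:

> $(**)$ Each point of $\sigma$ is interior to the intervals of at most $\rho$ good steps.

*Bands.* Fill the holes back in and slit the sphere along $\sigma$ only. The good steps are disjoint arcs across the resulting disc. They divide it into regions whose adjacency graph is a tree.

Mark a region if it contains a hole, or a part of a curve other than a good step. At most $h+2r+3K\le4\rho$ regions are marked. The regions at the two tips of the slit contain holes, so they are marked. By $(*)$, every leaf of the tree is marked.

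The tree's edges therefore split into at most $8\rho$ paths whose inner nodes are unmarked and have degree two. Each path corresponds to a *band* of parallel good steps. If it has $u$ steps, their ends form two blocks of $u$ consecutive points, each block on one side of the slit. We show that $u\le\rho$.

If both blocks are on the same side, the intervals are nested, and $(**)$ applies.

Otherwise the steps join $y_{a+j}$ to $y_{a+j+d}$ for $1\le j\le u$, with fixed $a$ and $d\ge1$. If $u\le d$, all their intervals contain the segment between $y_{a+d}$ and $y_{a+d+1}$, and $(**)$ applies again.

If $u>d$, delete the first $d$ steps of the band. This leaves loose ends at $y_{a+1},\dots,y_{a+d}$ on one side of $\sigma$, and at $y_{a+d+1},\dots,y_{a+2d}$ on the other. Reconnect them, in order, by disjoint arcs in a thin strip along $\sigma$, each crossing $\sigma$ once. No other curve meets this portion of $\sigma$. Each new arc is no longer than the step it replaces. The number of crossings with cuts decreases, a contradiction.

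Thus there are at most $8\rho^2$ good steps, and $\sigma$ is crossed at most $8\rho^2+3K+r\le9\rho^2$ times. ∎

The solution of Lemma 6 has at most $N=r+18r\rho^2$ chords.

### 3.2 Enumerating patterns

The *pattern* of a solution records the number of chord ends on each side of $\Pi$, and how these ordered ends are matched. We list a small family containing the pattern of the solution in Lemma 6.

In that solution, at most $2X$ chords are crossed. The others are disjoint and join distinct sides. Their pattern is determined by the number of chords joining each pair of sides. The pairs that occur form a simple outerplanar graph on $O(r)$ vertices, so only $O(r)$ pairs occur.

Choosing these pairs and their multiplicities gives $(2r)^{O(r)}$ possibilities. Each crossed chord can then be inserted in $O(N^2)$ ways. Altogether we list $(2r)^{O(r+X)}$ patterns, each with at most $N$ chords.

For each pattern, regard $\Pi$ as a round disc and draw the chords straight, in general position. Glue the two copies of each cut, matching chord ends in order. Keep the pattern if this is possible and yields exactly $r$ simple curves $\alpha_1,\dots,\alpha_r$ joining the demands.

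Straight chords cross only if their ends alternate. So the pattern from Lemma 6 is kept, and its curves $\alpha_i$ have no more mutual crossings than that optimal solution.

### 3.3 Realizing a pattern

The *itinerary* of a curve is the sequence of ordered pairs of sides joined by its chords. For each $i$, compute a shortest curve $\gamma_i$ with the itinerary of $\alpha_i$.

This takes one shortest-path computation per chord, in the planar dual $\Pi^*$ of the subdivision of $\Pi$ by $M$. The distance labels on the exit side of one chord are the initial labels on the entry side of the next. Since $\Pi^*$ has size $O(r|M|)$, the time is $\mathrm{poly}(r)|M|$.

Below, homotopies may slide endpoints along $\partial\Sigma$. Each $\gamma_i$ is homotopic to $\alpha_i$. We use two standard facts about arcs in general position with ends on the boundary of a surface.

1. A nonsimple arc that is homotopic, with fixed ends, to a simple arc has an embedded monogon or bigon [10, Theorem 2.1].
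2. Two simple arcs that cross more often than some homotopic pair form a bigon or a half-bigon [7, §1.2.7]. A half-bigon is a disc bounded by one subarc of each and a segment of the boundary.

The first fact applies to $\gamma_i$. Its ends lie on different boundary circles, so any sliding can be absorbed by rotating collars of these circles, which keeps $\alpha_i$ simple.

Repeatedly delete a monogon, or exchange the two sides of a bigon or half-bigon and smooth the corners. Each operation preserves all homotopy classes, does not increase the total length, and decreases the total number of crossings. At the end all curves are simple, and each pair crosses at most as often as the corresponding pair $\alpha_i,\alpha_j$.

For the pattern of Lemma 6, the result is therefore optimal. We return the cheapest result over all kept patterns.

It remains to do this uncrossing in time $\mathrm{poly}(r)|M|$. The chords of the $\gamma_i$ are at most $N$ shortest paths in $\Pi^*$. Before drawing them, process them in turn. When the current path first meets a previously processed path, reroute it along that path to their last common vertex, and continue from there. This preserves lengths and itineraries.

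Each path adds $O(N)$ branch vertices to the union. So the union has $O(N^2)$ vertices that are path ends or have degree at least three. Draw the chords in parallel between these vertices. Inside the cell of each such vertex, let any two chords cross at most once.

There are now $O(N^4)$ crossings. The arrangement of curves, cuts and $\partial\Sigma$ has size $\mathrm{poly}(r)$, and all the operations above can be found and performed on it in $\mathrm{poly}(r)$ time. This proves Theorem 5. ∎

## 4. Describing all embeddings

### 4.1 Preprocessing

First, repeatedly delete leaf blocks that contain no terminal other than their cut vertex. They can later be restored in small neighbourhoods at no cost. Afterwards every branch at a cut vertex contains a terminal other than that vertex. Hence at most $p$ branches hang from any block.

Call a vertex *special* if it is a terminal or a cut vertex. Each block now has at most $2k$ special vertices.

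Next, prune the SPQR tree of each block. Suppose all special vertices of a leaf skeleton are ends of its virtual edge. Apply Lemma 4 to its real edges: delete the leaf, and make the twin virtual edge a real edge of weight $\lambda$. Repeat as long as possible. Finally, merge the real edges of each bond into one edge, adding their weights. Do the same for blocks consisting of two parallel edges.

Each $\lambda$ is a distance in the dual of a skeleton, so the preprocessing takes linear time. From now on, $G$ denotes the resulting graph.

Every leaf of a remaining tree contains a special vertex that occurs in no other skeleton of that tree. So each tree has at most $2k$ leaves. Consequently:

* every skeleton has at most $2k$ virtual edges;
* every bond has at most $2k+1$ edges;
* every cut vertex has degree at most $D'=\max(D,2k+1)$ in every skeleton.

### 4.2 Pieces and rules

Fix a vertex $c_0$ that is not a cut vertex, and an edge $e_0$ at it. The block containing $e_0$ is the *root block*. A branch at a cut vertex is *lower* if it does not contain $c_0$. At most $p$ lower branches hang from the root block, and at most $p-1$ from any other block.

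The only *start edge* of the root block is $e_0$. For any other block $B$, let $c_B$ be its vertex nearest to $c_0$. The start edges of $B$ are its edges at $c_B$.

For a start edge $e$ of $B$, root the SPQR tree at the node containing $e$, and regard $e$ as that node's parent edge. The *expansion* of a non-parent skeleton edge is the edge itself if it is real. Otherwise it is the graph formed by the real edges below it.

The *cores* for $e$ are $e$, $B-e$, and these expansions. If $B$ is a single edge, its only core is $e$. Each core has two *poles*: the ends of $e$ or of the expanded edge, respectively.

There are two types of *pieces*.

* **Type 1** pieces have one pole. They are $G$ itself, with pole $c_0$, and the nonempty unions of lower branches at a cut vertex $c$, with pole $c$.
* **Type 2** pieces consist of a core $C$ of a block $B$ and some lower branches hanging from $B$ at vertices of $C$. All those attached at non-pole vertices of $C$ must be included. The poles are those of $C$.

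Each piece is connected and meets the rest of $G$ only in its poles. A *rule* splits a piece $P$ into edge-disjoint pieces, its *parts*, in one of three ways.

* **(A)** $P$ has type 1 and pole $c$. Choose a block $B\subseteq P$ containing $c$, and a start edge $e$ of $B$. Take the core $e$ and, if $B\ne e$, the core $B-e$.
* **(B)** $P$ has type 2, and its core in the block $B$ is not a single edge. This core is the union of the expansions of the non-parent edges of one skeleton. Take these expansions.
* **(C)** $P$ has type 2, and its core is an edge $xy$. The parts are $xy$ and, when nonempty, the unions of the branches of $P$ hanging at $x$ and at $y$.

In (A) and (B), the parts are formed by adding each branch of $P$ that hangs from $B$ to one of the chosen cores containing its attachment vertex. Every such distribution gives a rule.

A part is *plain* if it is a single-edge core with no branches. Otherwise it is *active*. Plain parts are never split. A rule has at most $2k+p\le4k$ active parts. The recursion is acyclic: order pieces by their number of edges, with type 2 before type 1 in case of ties.

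The *frame* of a rule is the connected graph consisting of:

* the poles of the parts, and the plain edges;
* a new *hub* for each active part, joined to the poles of that part;
* an *outer hub*, joined to the poles of $P$.

Frames of kinds (A) and (C) have constant size. A frame of kind (B) is a subdivision of a skeleton. Thus every frame has $(2k)^{O(k)}$ plane embeddings.

**Lemma 7.** The total size of all frames is $(2k)^{O(k)}D^pn$.

*Proof.* There are at most $3^p$ rules (A) per start edge, and at most $2^p$ rules (C) per edge.

For rules (B), fix a skeleton of a block $B$. Its parent edge is unique if $B$ is the root block or the skeleton does not contain $c_B$. Otherwise the parent edge is incident with $c_B$, so there are at most $D'$ choices.

Fix the parent edge. A lower branch attached at a skeleton vertex $v$ is assigned to a non-parent edge at $v$, or may be omitted if $v$ is a pole. This gives at most $D'$ choices. There is no choice for any other branch.

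So the skeleton has at most $D'^{\,p}$ rules in the root block, and at most $D'\cdot D'^{\,p-1}$ otherwise. Sum over all skeletons. ∎

The rules can be listed within the same bound. Store each piece as a skeleton edge or vertex together with a bit vector of branches. The positions of terminals and branches relative to each tree edge are found by $O(k)$ traversals of each tree.

A *derivation* chooses a rule for $G$ and, recursively, a rule for each active part that arises.

**Lemma 8.** Every plane embedding of $G$ has a derivation with a closed disc $\Omega_P$ for $P=G$ and for each active part $P$, such that:

1. $\Omega_P\cap G=P$, and $\partial\Omega_P\cap G$ is the set of poles of $P$;
2. the discs of the active parts of $P$ lie in $\Omega_P$, and meet each other and $\partial\Omega_P$ only in poles.

We may take $\Omega_G$ to be the complement of any sufficiently small open disc touching $G$ at $c_0$ just before $e_0$ in clockwise order.

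*Proof.* We use induction on the size of a type 1 piece $P$, embedded in a disc with its pole $c$ on the boundary. Up to homeomorphism, this embedding is determined by its rotation system and the linear order of the edges at $c$. It therefore suffices to construct an embedding with these same orders, together with suitable discs.

Let $e$ be the first edge at $c$ in clockwise order, and let $B$ be its block. Draw $B$ as in the given embedding. The exterior of the disc lies in a face of $B$ incident with $e$. The embedding of $B$ arises by substituting embedded skeletons into virtual edges, so the cores for $e$ can be enclosed in discs nested as required.

A branch of $P$ hanging from $B$ at $v$ lies in one face of $B$. That face has only one corner at $v$. Assign the branch to the edge $g$ of $B$ at which this corner begins, in clockwise order.

The edges at $v$ of the branches assigned to $g$ form an interval immediately after $g$. For $v=c$ this also holds in the linear order, because $e$ comes first. We can therefore draw the union of these branches in a small disc attached at $v$, immediately after $g$ and inside the disc of $g$.

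These assignments determine the rules (A), (B) and (C) for the cores of $B$. Each small disc contains a smaller type 1 piece, to which induction applies. ∎

## 5. Proof of Theorem 1

### 5.1 Interfaces are small

**Lemma 9.** Some optimal drawing of $G+F$ has a derivation with discs as in Lemma 8 and the following properties. The new edges do not cross $\partial\Omega_G$. For each rule, they cross the boundaries of the discs of its piece and its active parts at most $44k^2$ times in total.

*Proof.* Take an optimal drawing and apply Lemma 8, choosing the exterior of $\Omega_G$ to avoid the new edges. Each disc boundary consists of one or two *arcs* with ends at poles. Each arc lies in a face of $G$. A *passage* is a maximal part of a new edge inside a face.

Leave small neighbourhoods of the vertices unchanged. Outside them, each face is a disc in which the arcs are pairwise disjoint. Identify it with a round disc so that all arcs are straight, and replace each passage by a straight segment, perturbing to avoid triple points. This creates no new crossing pairs. So the drawing remains optimal, and each passage crosses each arc at most once.

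Fix a rule. Its at most $2(4k+1)\le10k$ arcs lie in at most $10k$ faces.

Each new edge traces a walk in the dual of $G$. Erasing closed subwalks leaves a path, which visits each face at most once. By Lemma 3 and positivity of the weights, at most $\binom k2$ steps are erased over all new edges. So these faces contain at most $10k^2+\binom k2\le11k^2$ passages.

A passage that enters the disc of an active part cannot leave it. It cannot cross the same arc again, and if there is a second arc, a path of the part separates the two arcs inside the disc. Hence a passage crosses at most two arcs of active parts. It also crosses at most two arcs of the enclosing disc. The total is at most $44k^2$. ∎

### 5.2 The dynamic program

A *state* of a piece $P$ consists of:

* a cyclic order of its poles and at most $44k^2$ further symbols, called *ports*;
* a multiset of demands on the ports and the terminals in $P$. Each port occurs exactly once, and each terminal occurs at most as often as in $F$.

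A *realization* of the state is a drawing of $P$ and these demands in a closed disc. The graph $P$ must be plane. The poles and ports lie on the boundary in the given clockwise order, and everything else lies in the interior.

We compute values $T[P,s]$, initially infinite, in the acyclic order of pieces. For each rule for $P$, with active parts $P_1,\dots,P_a$, enumerate:

1. a plane embedding of the frame;
2. states $s,s_1,\dots,s_a$ of $P,P_1,\dots,P_a$, with at most $44k^2$ ports in total;
3. a multiset $R$ of demands on all these ports and the terminals in the frame, using each port exactly once.

Keep a choice only if concatenating the demands of $R,s_1,\dots,s_a$ at the ports of $s_1,\dots,s_a$ gives exactly the demands of $s$, with no closed cycle. Altogether there are $O(k^2)$ symbols and $O(k^2)$ demands, so there are $(2k)^{O(k^2)}$ choices.

Attach each port as a leaf to its hub. Order the neighbours of each hub as its state prescribes, reversing the order at the outer hub. Give all edges at hubs the weight
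$$W=k\sum_{e\in E(G)}w(e)+k^2+1>\mathrm{ins}(G,F).$$

Apply Theorem 5 to this plane graph and $R$, with $X=\binom k2$. If $R$ is empty, use the empty solution. If the result has cost $z<W$, update
$$T[P,s]\leftarrow\min\Big\{T[P,s],\ z+\sum_iT[P_i,s_i]\Big\}.$$
The answer is $T[G,s_0]$, where $s_0$ has no ports and has demands $F$.

**Soundness.** We show that every finite entry is the cost of a realization. A solution of cost less than $W$ crosses no edge at a hub. So the star of each hub can be thickened to a disc that meets the rest of the drawing only in its poles and ports, in the prescribed order.

Paste realizations of the states $s_i$ into the discs of the inner hubs. Remove the interior of the disc of the outer hub. The result realizes $s$, and the costs add.

**Completeness.** Take the optimal drawing of Lemma 9. Each disc $\Omega_P$ induces a state $s_P$, whose ports are the crossings of the new edges with its boundary. It also induces a realization, of cost $\kappa_P$ say. We show by induction that $T[P,s_P]\le\kappa_P$.

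Replace the contents of the discs of the active parts, and the exterior of $\Omega_P$, by stars. This gives one of the enumerated instances, with a solution of cost $\kappa_P-\sum_i\kappa_{P_i}<W$. By Lemma 3 applied to the whole drawing, this solution has at most $\binom k2$ mutual crossings.

This solution is optimal for its instance, since a cheaper one could be pasted back to improve the drawing of $G+F$. So Theorem 5 finds a solution of the same cost, which completes the induction. Hence $T[G,s_0]=\mathrm{ins}(G,F)$.

**Running time.** Each call to Theorem 5 has $r,X=O(k^2)$. It takes $(2k)^{O(k^2)}$ times the size of the frame. By Lemma 7, the total is $(2k)^{O(k^2)}D^pn$.

An optimal drawing is recovered by pasting the recorded solutions and undoing the preprocessing. By the loop-erasure argument in Lemma 9, an optimal drawing crosses each edge at most $k+\binom k2$ times. So undoing the preprocessing takes $O(k^2n)$ time. This proves Theorem 1. ∎

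## 6. Proof of Theorem 2

We reduce from binary constraint satisfaction. There are $t\ge2$ variables $x_v\in\{1,\dots,q\}$, where $q\ge2$, and $m$ constraints on distinct pairs of variables. Orient each constrained pair as $(u,v)$. Let $\varphi_{uv}(x_u,x_v)$ be 1 if the constraint is violated and 0 otherwise.

The face in which a leaf is placed around the cut vertex will encode the value of a variable. Our construction can express two-variable costs with nonnegative mixed differences, so we first put the constraints in that form.

### 6.1 Rewriting the constraints

For each $v$, introduce a second variable $x_{\bar v}\in\{1,\dots,q\}$, and put $\delta_v=x_v+x_{\bar v}-q-1$. Define
$$\Phi(x)=\sum_{(u,v)}\big(\varphi_{uv}(x_u,x_v)+2x_u\delta_v\big)+(2qm+1)\sum_v\delta_v^2 .$$
Since $|\delta_v|\le\delta_v^2$, we have $\Phi\ge\sum\varphi_{uv}+\sum\delta_v^2$. So $\Phi$ takes nonnegative integer values, and its minimum is zero exactly when the instance is satisfiable.

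Up to functions of one variable, $\Phi$ is the sum of the terms
$$\varphi_{uv}(x_u,x_v)+2x_ux_v,\qquad 2x_ux_{\bar v},\qquad 2(2qm+1)x_vx_{\bar v}.$$
Renumber the variables $1,\dots,2t$. The pairs in these terms form a simple graph $J$ with $2m+t$ edges. Let $d_i$ be the degree of $i$ in $J$, and let $\theta_{ij}$ be the term of the edge $ij$.

For $1\le a,b<q$, put
$$\mu_{ij}(a,b)=\theta_{ij}(a+1,b+1)-\theta_{ij}(a+1,b)-\theta_{ij}(a,b+1)+\theta_{ij}(a,b).$$
These numbers are nonnegative, because the mixed differences of a $0/1$ function are at least $-2$. Write $[\,\cdot\,]$ for the indicator of a condition. By telescoping,
$$\Phi(x)=\sum_{ij\in E(J)}\sum_{a,b}\mu_{ij}(a,b)\,[x_i>a]\,[x_j>b]+\text{functions of one variable}.\tag{1}$$

### 6.2 The graph

Take a strictly convex polygon with $2tq$ vertices, for instance at integer points of a parabola. Divide its boundary into $2t$ consecutive paths of $q$ sides each. Path $i$ has vertices $u_{i,0},\dots,u_{i,q}$ in clockwise order. Call $u_{i,a-1}u_{i,a}$ *side* $(i,a)$.

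We use three kinds of straight segments $S$, each with a coefficient $\omega_S\ge0$. The numbers $\beta_{i,a}$ and $\Lambda$ are chosen below.

| Kind | Segment | Coefficient |
|---|---|---|
| data | $u_{i,a}u_{j,b}$, for $ij\in E(J)$ and $1\le a,b<q$ | $\mu_{ij}(a,b)$ |
| side | side $(i,a)$ | $\beta_{i,a}$ |
| guard | $u_{i,0}u_{i,q}$ | $\Lambda$ |

In the region between guard $i$ and path $i$, choose $d_i+1$ points lying on no segment. These are the *anchors* of $i$.

Take the polygon vertices, the intersection points of segments, and the anchors as vertices. Triangulate the polygon with straight edges so that every segment is a union of edges. Add a vertex $c$ outside the polygon, adjacent to all polygon vertices.

The result $G_0$ is a simple plane triangulation. It is therefore 3-connected, and by Whitney's theorem its embedding is unique up to reflection. Its faces at $c$ correspond to the sides of the polygon.

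Obtain $G$ by attaching leaves $z_1,\dots,z_{2t}$ at $c$. Let $F$ consist of the edges $z_iz_j$ for $ij\in E(J)$, and the edges from each $z_i$ to the anchors of $i$. Then
$$k=6m+5t,\qquad p=2t .$$

### 6.3 Placements

Every embedding of $G$ determines a *placement*, which assigns to each $z_i$ the side whose face at $c$ contains it. A placement is *proper* if every $z_i$ is at a side $(i,x_i)$ of its own path.

For a segment $S$, let $Z_S$ be the cycle formed by $S$ and the two edges from its ends to $c$. No terminal lies on such a cycle. For a placement, define
$$\Psi=\sum_S\omega_S\cdot\#\{f\in F:\ Z_S\text{ separates the ends of }f\}.$$

**Data segments.** Consider a proper placement and $S=u_{i,a}u_{j,b}$. For every terminal other than $z_i$ and $z_j$, the side of $Z_S$ containing it is independent of $x$. So each new edge other than $z_iz_j$ contributes a function of at most one variable.

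The clockwise boundary path from $u_{i,a}$ to $u_{j,b}$ contains the side of $z_i$ exactly when $x_i>a$. It contains the side of $z_j$ exactly when $x_j\le b$. Hence the indicator that $Z_S$ separates $z_i$ from $z_j$ is
$$1-[x_i>a]-[x_j>b]+2[x_i>a][x_j>b].$$
By (1), the data segments contribute $2\Phi(x)+\sum_iU_i(x_i)$ in total. The functions $U_i$ are polynomially bounded and computable in polynomial time.

**Sides.** Let $U=\max_{i,a}U_i(a)$, and set
$$\beta_{i,a}=\frac{U-U_i(a)}{2d_i+1}.$$
The cycle of a side bounds its face at $c$, and $z_i$ is incident with $2d_i+1$ new edges. So in a proper placement the sides contribute $\sum_i\big(U-U_i(x_i)\big)$.

**Guards.** The cycle of guard $i$ separates the anchors of $i$ from all other anchors. If every leaf is on the same side of this cycle as its anchors, the cycle separates the ends of exactly $d_i$ new edges.

Otherwise, move a misplaced leaf $z_j$ to the side of its anchors. Its $d_j+1$ anchor edges cease to be separated, and at most $d_j$ other edges become separated. So the count strictly decreases.

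It follows that the guards contribute exactly $\Lambda\sum_id_i$ in a proper placement, and at least $\Lambda(1+\sum_id_i)$ in any other placement.

Set $\Lambda=2t|U|+2$ and $\Psi_0=2tU+\Lambda\sum_id_i$. Since all coefficients are nonnegative,
$$\Psi=\Psi_0+2\Phi(x)\ \text{ for proper placements},\qquad \Psi\ge\Psi_0+2\ \text{ for all others}.\tag{2}$$

### 6.4 Weights and correctness

Let $A=k|E(G_0)|+k^2$. For $e\in E(G_0)$, put
$$\omega(e)=\sum_{S:\ e\in Z_S}\omega_S,\qquad w(e)=1+\lfloor A\,\omega(e)\rfloor .$$
Then $A\omega(e)\le w(e)\le A\omega(e)+1$. The edges $cz_i$ get weight 1.

In any drawing, a new edge crosses every cycle that separates its ends. So the cost is at least $A\Psi$. If the instance is unsatisfiable, (2) gives
$$\mathrm{ins}(G,F)\ge A(\Psi_0+2).$$

If the instance is satisfiable, take a proper placement with $\Phi(x)=0$. Draw each new edge from its leaf to a generic point of that leaf's side. Continue straight inside the polygon, either to the anchor, or to the side of the other leaf and then on to that leaf.

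Each new edge crosses each edge of $G_0$ at most once, and crosses no edge at $c$. It crosses each cycle $Z_S$ at most once, hence exactly when $Z_S$ separates its ends. The parts outside the polygon can be drawn without crossings, so any two new edges cross at most once. Therefore
$$\mathrm{ins}(G,F)\le A\Psi_0+k|E(G_0)|+\binom k2\le A(\Psi_0+1).$$

All weights are polynomially bounded. Replace each edge $e$ of $G_0$ by $w(e)$ internally disjoint paths of length two. By Lemma 4, the optimum is unchanged. The resulting graph is simple and unweighted, and it consists of a biconnected graph with leaves attached at $c$. The whole reduction takes polynomial time.

### 6.5 Consequences

The $t$-Clique problem is a binary constraint satisfaction problem with $t$ variables and $\binom t2$ constraints. The reduction gives $k=O(t^2)$ and $p=2t$, which proves W[1]-hardness.

Under ETH, $t$-Clique has no $f(t)\,n^{o(t)}$ algorithm [2]. This excludes time $f(k)\,n^{o(p)}$ for MEI.

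Under ETH, Partitioned Subgraph Isomorphism with an $m$-edge pattern graph $H$ has no $f(H)\,n^{o(m/\log m)}$ algorithm [13]. After isolated pattern vertices are discarded, it is a binary constraint satisfaction problem with $m$ constraints and $t\le2m$ variables. The reduction then gives $k=O(m)$, which excludes time $f(k)\,n^{o(k/\log k)}$. This proves Theorem 2. ∎
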